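\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{setup}[thm]{Set up}
\newtheorem*{cl}{Claim}

\title[Green functions on singular varieties]{H\"older continuity property of Green functions on singular algebraic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
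Let $\varphi$ be a nondegenerate holomorphic map from a complex manifold to a locally irreducible analytic set $X$.
We show that a bound for a holomorphic function on the image of a ball of radius $\delta$ remains valid on a full ball of $X$ of radius $\delta^\kappa$, locally uniformly in the center.
As an application, for an algebraic set $X$ with arbitrary singularities, we determine the real compact subanalytic sets $K\subseteq X$ whose Green function satisfies $V_K\le C\dist(\cdot,K)^\alpha$ on $X$ near $K$.
We also prove that this H\"older continuity property is preserved by nondegenerate maps into locally irreducible varieties.
These results extend theorems of Paw{\l}ucki--Ple\'sniak and of Pierzcha{\l}a from affine space to singular varieties.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an analytic set of pure dimension $d\ge1$ in an open subset of $\C^N$ and $M$ be a complex manifold.
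A holomorphic map $\varphi:M\to X$ is called \emph{nondegenerate} if it has rank $d$ somewhere on each connected component of $M$.
Such a map need not be open, and there are normal singularities at which no map from a manifold is open (Example \ref{examples}).
Nevertheless, if $X$ is irreducible at $\varphi(a)$, then the behavior of $f\circ\varphi$ at $a$ controls that of $f$ at $\varphi(a)$.
By a theorem of Gabrielov (\cite{Gab}, see also \cite{BCR}), a formal function $f$ converges as soon as $f\circ\varphi$ does, and Izumi \cite{Izu1} proved an inequality
\[
\ord_a(f\circ\varphi)\le C\cdot\ord_{\varphi(a)}(f).
\]
We prove a counterpart of these results for supremum norms, which is uniform in $a$ and loses nothing in the size of $f$.
Balls in $M$ are taken with respect to a fixed Hermitian metric.

\begin{mainthm}[\textup{Theorem \ref{main}}]
Assume that $X$ is locally irreducible.
Let $\varphi:M\to X$ be a nondegenerate holomorphic map and $L\subseteq M$ be a compact set.
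Then there exist $\kappa\ge1$ and $\delta_0>0$ such that
\[
\sup_{X\cap B(\varphi(a),\delta^\kappa)}|f|\ \le\ \sup_{B(a,\delta)}|f\circ\varphi|
\]
for every $a\in L$, every $0<\delta\le\delta_0$ and every holomorphic function $f$ on $X$.
\end{mainthm}

In the proof, we carry estimates for all derivatives of $f$ along the fibers of a resolution of $X$, using finite projections of the curves in these fibers (see Section 3).
The idea of propagating along a compact exceptional set goes back to Izumi \cite{Izu2} and to the proofs of Gabrielov's theorem.
The additional difficulty here is that the fibers degenerate as $a$ moves.

The main theorem allows us to solve a problem in pluripotential theory.
The \emph{Green function}, or Siciak extremal function, of a compact set $K\subseteq\C^N$ is
\[
V_K(z):=\sup\Big\{\frac1n\log|p(z)|\ \Big|\ n\ge1,\ p\in\C[z],\ \deg p\le n,\ \sup_K|p|\le1\Big\}.
\]
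If $K$ lies in an algebraic set $X$, then $V_K=\infty$ outside $X$, so it is natural to study $V_K$ on $X$.
We say that $K$ has the \emph{H\"older continuity property} (HCP) \emph{in $X$} if there are $C,\alpha>0$ such that
\[
V_K(z)\le C\dist(z,K)^\alpha\quad\text{for all } z\in X \text{ near } K.
\]
This implies the \emph{Markov property in $X$}: for some $\beta>0$, a polynomial of degree $n$ grows by at most a constant factor on the $n^{-\beta}$-neighborhood of $K$ in $X$.
For $X=\C^N$, the latter property is equivalent to Markov's inequality (\cite{Ple}), and Bia{\l}as-Cie\.z--Pierzcha{\l}a \cite{BCP} recently showed that it implies HCP.
The study of Markov inequalities on algebraic sets goes back to Zeriahi \cite{Zer} and leads to the following problem (see \cite{Open} for related questions).

\begin{prob}\label{problem}
Let $X\subseteq\C^N$ be a possibly singular algebraic set.
Which compact subanalytic subsets of $X\cap\R^N$ have HCP in $X$?
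Do nondegenerate holomorphic maps into $X$ preserve HCP?
\end{prob}

For $X=\C^N$, Paw{\l}ucki--Ple\'sniak \cite{PP} proved HCP for the compact subanalytic subsets of $\R^N$ with dense interior, and Nguyen \cite{Ngu} obtained a local version.
The second question was settled in this case by Pierzcha{\l}a \cite{Pie}.
For singular $X$, Baran--Ple\'sniak \cite{BP} proved a H\"older estimate for $V_K\circ\varphi$, where $\varphi$ is an analytic parametrization of $K$.
It yields tangential Markov inequalities, but it concerns only the points in the image of $\varphi$.
Gendre \cite{Gen} proved a form of HCP on singular curves by means of Puiseux parametrizations, and sets lifted from $\C^d$ along finite projections were studied in \cite{BCK,BK}.
To our knowledge, Problem \ref{problem} has remained open for singular $X$ of dimension at least two, even for the real locus of a normal surface.
We answer both questions in every dimension.

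\begin{thm}[\textup{Theorem \ref{characterization}}]\label{intro A}
Let $X\subseteq\C^N$ be an algebraic set and $K\subseteq X\cap\R^N$ be a compact subanalytic set.
Then the following are equivalent:
\begin{enumerate}
\item For every $x\in K$, no non-zero holomorphic germ on $X$ at $x$ vanishes on $K$.
\item $K$ has HCP in $X$.
\item $K$ has the Markov property in $X$.
\item $V_K|_X$ is continuous at every point of $K$.
\end{enumerate}
\end{thm}

If $X$ is a normal variety, then (1) just says that $K$ has real dimension $\dim_\C X$ at each of its points (Corollary \ref{normal case}).
For compact subanalytic sets which are not real, we show that (1) is equivalent to a local form of HCP.

\begin{thm}[\textup{Theorem \ref{images}}]\label{intro B}
Let $X$ be an irreducible and locally irreducible algebraic set and $E\subseteq\C^k$ be a compact set with HCP.
If $\varphi$ is a nondegenerate holomorphic map from a neighborhood of the polynomial hull of $E$ to $X$, then $\varphi(E)$ has HCP in $X$.
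\end{thm}

Local irreducibility cannot be dropped from Theorem \ref{intro B} or from the main theorem, as one sees by parametrizing one branch of a real nodal curve.

Let us indicate how the main theorem enters.
Suppose that $K=\varphi(E)$ and that $p$ is a polynomial of degree $n$ with $|p|\le1$ on $K$.
The estimate of Baran--Ple\'sniak gives $|p\circ\varphi|\le\exp(Cn\delta^\alpha)$ on the $\delta$-neighborhood of $E$.
By the main theorem, $|p|$ satisfies the same bound on the $\delta^\kappa$-neighborhood of $K$ in $X$.
Hence $K$ has HCP with exponent $\alpha/\kappa$.

\section{Preliminaries}

In this section, we fix notation and collect the tools used in the proofs.
We write $\|f\|_E:=\sup_E|f|$.
Open balls are denoted by $B(a,r)$ and open discs in $\C$ by $D(a,r)$, and we put $B_X(x,r):=X\cap B(x,r)$.
The letters $C$ and $c$ stand for positive constants which may change from line to line.
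The phrase ``for small $\delta$'' means for all $0<\delta\le\delta_0$, where $\delta_0$ does not depend on the functions and points under consideration.

\subsection{Green functions}

By definition, $|p(z)|\le\|p\|_K\exp(nV_K(z))$ whenever $\deg p\le n$ and $V_K(z)<\infty$.
By the theorem of Siciak and Zaharyuta (\cite[Theorem 5.1.7]{Kli}), $V_K$ is the supremum of the plurisubharmonic functions $u$ on $\C^N$ with $u\le0$ on $K$ and $u\le\log(1+|z|)+O(1)$.
A subset of an irreducible algebraic set $X$ is \emph{pluripolar in $X$} if its intersection with $X_\reg$ is locally pluripolar in this manifold.

\begin{prop}[\textup{\cite{Sad}}]\label{Sadullaev}
Let $X$ be an irreducible algebraic set and $K\subseteq X$ be a compact set which is not pluripolar in $X$.
Then $V_K$ is bounded on every compact subset of $X$.
\end{prop}

\begin{defn}
Let $K$ be a compact subset of an algebraic set $X\subseteq\C^N$.
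\begin{enumerate}
\item $K$ is \emph{locally determining in $X$} if, for every $x\in K$, the only holomorphic germ on $X$ at $x$ which vanishes on $K$ is zero.
\item $K$ has \emph{local HCP in $X$} if there is $\kappa\ge1$ such that, for small $r$ and every $x\in K$, we have $V_{K\cap\overline B(x,r)}\le r$ on $B_X(x,r^\kappa)$.
\item $K$ has the \emph{Markov property in $X$} if there are $C,\beta>0$ such that, for all large $n$, we have $|p(z)|\le C\|p\|_K$ whenever $\deg p\le n$, $z\in X$ and $\dist(z,K)\le n^{-\beta}$.
\end{enumerate}
\end{defn}

Local HCP implies HCP with $\alpha=1/\kappa$, and HCP implies the Markov property with $\beta=1/\alpha$.
We will also use the following form of the two constants theorem.

\begin{lem}\label{two constants}
Let $P\subseteq\C^k$ be the polydisc of radius $t$ centered at $a\in\R^k$, and let $A\ge0$.
If $u$ is plurisubharmonic on $P$, $u\le A$ on $P$ and $u\le0$ on $P\cap\R^k$, then $u(w)\le2kA|w-a|/t$ on $P$.
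\end{lem}

\begin{proof}
We may assume that $a=0$ and $t=1$.
Put $h(\zeta):=\frac2\pi\big|\arg\frac{1+\zeta}{1-\zeta}\big|\le2|\zeta|$.
If $k=1$, the maximum principle on the two half discs gives $u\le Ah$.
Applying this to one variable after another, we get $u(w)\le A\sum_ih(w_i)$.
\end{proof}

\subsection{Subanalytic sets}

\emph{Definable} means definable in the structure $\R_{\mathrm{an}}$, which is o-minimal and polynomially bounded (see \cite{DM}).
Compact subanalytic sets are definable.
We regard $\PP^m$ as a compact real algebraic manifold.

\begin{prop}[\textup{\cite[Theorems 0.1 and 6.4]{BM1}}]\label{subanalytic}
Let $Z$ be a compact subanalytic set.
\begin{enumerate}
\item $Z$ is the image of a compact real analytic manifold under a real analytic map.
\item If $g$ and $h$ are continuous definable functions on $Z$ with $h^{-1}(0)\subseteq g^{-1}(0)$, then $|g|\le C|h|^\gamma$ for some $C,\gamma>0$.
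\end{enumerate}
\end{prop}

\begin{lem}\label{lower bound}
Let $Z$ be a non-empty compact definable set, with a continuous definable metric, and $\rho:Z\to(0,1]$ be a definable function.
Then there exist a compact definable set $Z'\subseteq Z$ with $\dim Z'<\dim Z$ and $q>0$ such that, for small $t$,
\[
\dist(z,Z')\ge t\ \Longrightarrow\ \rho(z)\ge t^q.
\]
Here $Z'$ may be empty, in which case the distance is $\infty$.
\end{lem}

\begin{proof}
Let $Z'$ be the closure of the set of points where $\rho$ is discontinuous.
By cell decomposition, $\dim Z'<\dim Z$.
Let $m(t)$ be the minimum of $\rho$ on the compact set $\{\dist(\cdot,Z')\ge t\}$, with $m(t)=1$ if this set is empty.
Then $m$ is positive and definable, so polynomial boundedness gives $m(t)\ge t^q$ for small $t$.
\end{proof}

\subsection{Chains of curves}

The \emph{total degree} of an algebraic subset of $\PP^m$ is the sum of the degrees of its irreducible components.

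\begin{lem}\label{chain}
Let $F\subseteq\PP^m$ be a connected algebraic set of total degree at most $e$, and let $a,b\in F$.
Then there are points $a=a_0,\dots,a_n=b$ with $0\le n\le e$ and irreducible curves $\Gamma_i\subseteq F$ of degree at most $e$ such that $a_{i-1},a_i\in\Gamma_i$.
\end{lem}

\begin{proof}
We use induction on $\dim F$, the case $\dim F\le1$ being clear.
Join $a$ to $b$ by a chain of distinct irreducible components $F_i$, with points $b_{i-1},b_i\in F_i$.
If $\dim F_i\ge2$, replace $F_i$ by its intersection with a hyperplane which contains $b_{i-1}$ and $b_i$ but not $F_i$.
This intersection has total degree at most $\deg F_i$, and it is connected by \cite[III, Corollary 7.9]{Har}, applied to the normalization of $F_i$.
The union of the resulting sets is connected, contains $a$ and $b$, and has smaller dimension and total degree at most $e$.
\end{proof}

\section{Proof of the main theorem}

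In this section, we first bound the growth of a section of a line bundle along a projective curve (Proposition \ref{Remez}).
We apply this bound to the derivatives of a function on a resolution of $X$ (Proposition \ref{R stable}), and then deduce the main theorem (Theorem \ref{main}).

\subsection{Sections of line bundles on curves}

Fix positive integers $m$ and $e$.
We give $\PP^m$ the distance $|v\wedge w|/(|v||w|)$ between $[v]$ and $[w]$.
For a local section $s$ of $\sO(n)$, viewed as a homogeneous function of degree $n$, we denote by $|s|$ the function $[w]\mapsto|s(w)|/|w|^n$.
A \emph{unit form} is a linear form $\lambda$ with $\max_{\PP^m}|\lambda|=1$.

The next lemma is classical.
Its use for algebraic functions is due to Roytwarf--Yomdin \cite{RY}.

\begin{lem}\label{valency}
Let $g$ be a holomorphic function on $D(0,1)$ which is constant or takes each value at most $n$ times, counted with multiplicity.
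Then $\|g\|_{D(0,1/2)}\le r^{-3n}\|g\|_{D(0,r)}$ for $0<r\le1/2$.
\end{lem}

\begin{proof}
We may assume that $g$ is not constant and $\|g\|_{D(0,r)}=1$.
If $|\omega|=1$, then $g-\omega$ has no zero in $D(0,r)$.
For $1/2<R<1$, Jensen's formula shows that the mean of $\log|g-\omega|$ on $\{|\zeta|=R\}$ is at most $\log|g(0)-\omega|+n\log(1/r)$.
Averaging over $\omega$, we find that the mean of $\log^+|g|$ is at most $n\log(1/r)$.
The Poisson kernel of $D(0,R)$ is at most $(2R+1)/(2R-1)$ at points of $D(0,1/2)$, and we let $R\to1$.
\end{proof}

The following notion measures how far a curve is from degenerating.

\begin{defn}\label{regular}
Let $\Gamma\subseteq\PP^m$ be an irreducible curve of degree at most $e$, let $a,b\in\Gamma$, and let $0<\rho\le1$.
The triple $(\Gamma,a,b)$ is \emph{$\rho$-regular} if there are a unit form $\lambda_0$, a linear form $\lambda_1$ having no common zero with $\lambda_0$ on $\Gamma$, and a set $\Sigma\subseteq\overline D(0,1)$ of at most $e^2+2$ points, such that $t:=\lambda_1/\lambda_0:\Gamma\to\PP^1$ satisfies the following conditions.
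\begin{enumerate}
\item $|\lambda_0|\ge\rho$ on $\{|t|\le2\}$.
\item $t(a),t(b)\in\Sigma$, and distinct points of $\Sigma$ are at distance at least $\rho$.
\item Every point of $\C\setminus\Sigma$ has exactly $\deg\Gamma$ preimages under $t$.
\end{enumerate}
\end{defn}

\begin{lem}\label{regular exists}
Every triple $(\Gamma,a,b)$ as above is $\rho$-regular for all sufficiently small $\rho$, depending on the triple.
\end{lem}

\begin{proof}
Take $\lambda_0$ and $\lambda_1$ general.
Then $t$ is finite of degree $n:=\deg\Gamma$, and $t(a),t(b)\ne\infty$.
Choose a linear form $\lambda_2$ such that $y:=\lambda_2/\lambda_0$ takes $n$ distinct values on some fiber of $t$.
The function $y$ is integral over $\C[t]$ and $y=O(|t|)$ at infinity.
Hence the norm of $T-y$ has the form $T^n+c_1(t)T^{n-1}+\dots+c_n(t)$ with $\deg c_i\le i$.
Its discriminant is a non-zero polynomial of degree at most $n(n-1)$.
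Let $\Sigma$ consist of the zeros of the discriminant, $t(a)$ and $t(b)$.
After rescaling $\lambda_1$, we have $\Sigma\subseteq\overline D(0,1)$.
Then (3) holds, and (1) and (2) hold when $\rho$ is small enough.
\end{proof}

\begin{prop}\label{Remez}
There is a constant $C_e$, depending only on $e$, with the following property.
If $(\Gamma,a,b)$ is $\rho$-regular, $0<\delta\le1/2$, $n\ge1$, and $s$ is a holomorphic section of $\sO(n)$ on $\Gamma$, then
\[
|s|(b)\le(\delta\rho)^{-C_en}\sup_{\Gamma\cap B(a,\delta)}|s|.
\]
\end{prop}

\begin{proof}
In this proof, all constants depend only on $e$.
We may assume that the supremum is $1$.
We work on the normalization $\widetilde\Gamma$ and choose points $\tilde a,\tilde b$ over $a,b$.
By Definition \ref{regular} (3), the map $t:\widetilde\Gamma\to\PP^1$ is an unramified covering over $\C\setminus\Sigma$.
The function $g:=s/\lambda_0^n$ is holomorphic on $t^{-1}(\C)$ and has at most $ne$ poles on $\widetilde\Gamma$.
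Thus it is constant or takes each value at most $ne$ times.
On $\{|t|\le2\}$, we have $|s|\le|g|\le\rho^{-n}|s|$.

We first estimate $g$ near $\tilde a$.
The component of $t^{-1}(D(t(a),\rho))$ containing $\tilde a$ is a disc, with a coordinate $\zeta\in D(0,1)$ such that $t=t(a)+\rho\zeta^j$ for some $1\le j\le e$.
On this disc, the map to $\PP^m$ is represented by $v:=w/\lambda_0(w)$, and $1\le|v|\le1/\rho$.
The Schwarz lemma gives $|v(\zeta)-v(0)|\le2|\zeta|/\rho$, so $\{|\zeta|<\delta\rho/2\}$ is mapped into $B(a,\delta)$.
By Lemma \ref{valency},
\begin{equation}\label{start}
|g|\le(\delta\rho)^{-Cn}\quad\text{on }\{|\zeta|<1/2\}.
\end{equation}

Next we spread this estimate along a chain of discs.
Put $\theta(\tau):=\dist(\tau,\Sigma)$.
For $y\in\widetilde\Gamma$ with $\tau=t(y)\in\C\setminus\Sigma$, the disc $D(\tau,\theta(\tau))$ lifts isomorphically to a disc around $y$.
Let $U_y\subseteq U_y'$ be the parts of this lift over the concentric discs of radii $\theta(\tau)/16$ and $\theta(\tau)/2$.
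Suppose that $U_{y'}$ meets $U_y$, and put $\tau':=t(y')$.
Then $|\tau-\tau'|\le(\theta(\tau)+\theta(\tau'))/16$, and hence $\theta(\tau')\le\frac{17}{15}\theta(\tau)$.
It follows that $U_{y'}\subseteq U_y'$, and Lemma \ref{valency} gives
\begin{equation}\label{step}
\|g\|_{U_{y'}}\le16^{3ne}\|g\|_{U_y}.
\end{equation}

Put $r_0:=2^{-e-1}\rho$ and $P:=\{\tau\mid|\tau|\le2,\ \theta(\tau)\ge r_0\}$.
Since $P$ is a deformation retract of $\C\setminus\Sigma$ and $\Gamma$ is irreducible, $t^{-1}(P)$ is connected.
For $\sigma\in\Sigma$ and $r=2^ir_0\le3$ with $i\ge0$, the set
\[
\{\tau\in P\mid r\le\theta(\tau)=|\tau-\sigma|\le2r\}
\]
is covered by a bounded number of discs of radius $r/16$ centered in it.
Therefore $t^{-1}(P)$ is covered by at most $C\log(2/\rho)$ sets $U_y$ with $t(y)\in P$.
We add to this cover a set $U_{y_0}$, where $y_0\in\{|\zeta|<1/2\}$ and $|t(y_0)-t(a)|=r_0$.
This set is contained in $\{|\zeta|<1/2\}$.
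Every member of the cover is joined to $U_{y_0}$ by a chain of distinct members, each meeting the next.
Hence \eqref{start} and \eqref{step} give $|g|\le(\delta\rho)^{-Cn}$ on $t^{-1}(P)$.
The boundary of $D(t(b),r_0)$ lies in $P$, so the maximum principle gives the same bound at $\tilde b$.
\end{proof}

\subsection{Estimates along the fibers of a resolution}

\begin{setup}\label{setup}
Let $X$ be a locally irreducible analytic set of pure dimension $d\ge1$ in an open subset of $\C^N$, and let $x_0\in X$.
By resolution of singularities (\cite{Hir,BM2}), there are a ball $\Omega$ centered at $x_0$ and a closed submanifold $Y\subseteq\Omega\times\PP^m$ such that the first projection $\pi:Y\to X\cap\Omega$ is a proper modification, biholomorphic over $X_\reg$.
Since $X$ is locally irreducible, its normalization map is bijective, so the fibers of $\pi$ are connected by Zariski's connectedness theorem.
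By the relative form of Serre's theorem (\cite{GR}), after shrinking $\Omega$ there are positive integers $\ell$ and $h$ with the following properties.
\begin{enumerate}
\item $Y$ is the zero set of $h$ forms of degree $\ell$ with coefficients in $\sO(\Omega)$.
\item $T_Y\otimes\sO(\ell)$ is generated by global sections $\sigma_1,\dots,\sigma_h$.
\end{enumerate}
By B\'ezout's theorem, every fiber of $\pi$ has total degree at most $e:=\ell^h$.
We fix a closed ball $Q\subseteq\Omega$ centered at $x_0$ and put $Y_0:=\pi^{-1}(Q)$.
The distance on $Y$ is the sum of the distances in $\C^N$ and $\PP^m$, and the distance on $Y\times Y$ is the maximum of the distances in the two factors.
\end{setup}

For a unit form $\lambda$, the vector fields $\xi_i:=\sigma_i/\lambda^\ell$ generate $T_Y$ on $\{\lambda\ne0\}$.
For a sequence $I=(i_1,\dots,i_j)$ of length $|I|=j\ge0$, we write $\xi_I:=\xi_{i_1}\cdots\xi_{i_j}$.

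\begin{lem}\label{fields}
Let $Y_1\subseteq Y$ be a compact set.
There are $C,c>0$ such that the following hold for every unit form $\lambda$, every $y\in Y_1$ with $|\lambda|(y)\ge1/4$, and every $f\in\sO(Y)$.
\begin{enumerate}
\item If $|I|=j$, then $\lambda^{(\ell+1)j}\xi_If$ extends to a holomorphic section of $\sO((\ell+1)j)$ on $Y$.
\item If $|I|=j$ and $0<\delta\le c$, then $|\xi_If(y)|\le j!\,(C/\delta)^j\|f\|_{B(y,\delta)}$.
\item If $A\ge1$ and $|\xi_If(y)|\le|I|!\,A^{|I|}$ for all $I$, then $\|f\|_{B(y,c/A)}\le2$.
\end{enumerate}
\end{lem}

\begin{proof}
In a local trivialization of $\sO(1)$, we have
\[
\xi_i(u/\lambda^n)=\big(\lambda\,\sigma_i(u)-nu\,\sigma_i(\lambda)\big)/\lambda^{n+\ell+1},
\]
which gives (1) by induction.

The pairs $(y,\lambda)$ in the statement form a compact set.
For (2) and (3), we may therefore work in a fixed chart in which the $\xi_i$ have uniformly bounded coefficients.
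Apply Cauchy's inequality on a sequence of concentric coordinate balls whose radii decrease by $c\delta/j$ at each step.
Each $\xi_i$ multiplies the norm by at most $Cj/\delta$.
Since $j^j\le3^jj!$, we get (2).

For (3), let $\Phi(u)$ be the image of $y$ under the time one flow of $\sum_iu_i\xi_i$.
The map $\Phi$ is holomorphic and bounded on a fixed neighborhood of $0\in\C^h$, and its differential at $0$ has a uniformly bounded right inverse.
Hence the image of $\{\sum|u_i|<r\}$ contains $B(y,cr)$ for small $r$.
The homogeneous part of degree $j$ of $f\circ\Phi$ is $\frac1{j!}(\sum u_i\xi_i)^jf(y)$, and its absolute value is at most $(A\sum|u_i|)^j$.
Thus $|f\circ\Phi|\le2$ as long as $\sum|u_i|\le1/(2A)$, which proves (3).
\end{proof}

\begin{prop}\label{one curve}
There is $\kappa_1\ge1$ such that the following holds for small $\delta$.
If $\Gamma$ is contained in a fiber of $Y_0\to Q$ and $(\Gamma,a,b)$ is $\rho$-regular, then
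\[
\|f\|_{B(b,(\delta\rho)^{\kappa_1})}\le\|f\|_{B(a,\delta)}\quad\text{for all }f\in\sO(Y).
\]
The bound on $\delta$ does not depend on $\Gamma$ or $\rho$.
\end{prop}

\begin{proof}
Assume that $\|f\|_{B(a,\delta)}\le1$.
Represent the images of $a$ and $b$ in $\PP^m$ by unit vectors $v$ and $w$ with $\langle v,w\rangle\ge0$.
The unit form $\lambda:=\langle\,\cdot\,,v+w\rangle/|v+w|$ satisfies $|\lambda|\ge1/2$ at $a$ and $b$.
For small $\delta$, we have $|\lambda|\ge1/4$ on $B(a,\delta)$.
We use Lemma \ref{fields} with a compact neighborhood $Y_1$ of $Y_0$.

Let $|I|=j\ge1$ and $s:=\lambda^{(\ell+1)j}\xi_If$.
By Lemma \ref{fields} (2), we have $|s|\le j!\,(C/\delta)^j$ on $B(a,\delta/2)$.
By Lemma \ref{fields} (1), we can apply Proposition \ref{Remez} to $s|_\Gamma$, and we obtain
\[
|\xi_If(b)|\le2^{(\ell+1)j}\,(\delta\rho/2)^{-C_e(\ell+1)j}\,j!\,(C/\delta)^j\le j!\,(\delta\rho)^{-C'j},
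\]
where $C'$ depends only on Set up \ref{setup}.
For $j=0$, we have $|f(b)|=|f(a)|\le1$, because $f$ is constant on $\Gamma$.
Lemma \ref{fields} (3) now gives $|f|\le2$ on $B(b,(\delta\rho)^{C'+1})$ for small $\delta$.
The same bound holds for every power of $f$, so $|f|\le1$ on this ball.
The proposition follows by rescaling $f$.
\end{proof}

The estimate in Proposition \ref{one curve} is too weak when $\rho$ is much smaller than every power of $\delta$.
In that case, we will move $a$ and $b$ to a nearby fiber.

\begin{defn}
A compact set $Z\subseteq Y_0\times Y_0$ is \emph{stable with exponent $\kappa\ge1$} if, for small $\delta$, we have $\|f\|_{B(b,\delta^\kappa)}\le\|f\|_{B(a,\delta)}$ for all $(a,b)\in Z$ and all $f\in\sO(Y)$.
\end{defn}

\begin{lem}\label{perturb}
Suppose that $Z$ is stable with exponent $\kappa$.
For small $\delta$, if $(a,b)\in Y\times Y$ satisfies $\dist((a,b),Z)\le\delta^{2\kappa+1}$, then $\|f\|_{B(b,\delta^{2\kappa+1})}\le\|f\|_{B(a,\delta)}$ for all $f\in\sO(Y)$.
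\end{lem}

\begin{proof}
Let $(a',b')$ be a nearest point of $Z$.
For $\delta\le1/2$, we have $B(a',\delta^2)\subseteq B(a,\delta)$ and $B(b,\delta^{2\kappa+1})\subseteq B(b',\delta^{2\kappa})$.
\end{proof}

\begin{prop}\label{R stable}
The set $R:=\{(a,b)\in Y_0\times Y_0\mid\pi(a)=\pi(b)\}$ is stable.
\end{prop}

\begin{proof}
We say that $(a,b)\in R$ is \emph{$\rho$-linked} if the fiber through $a$ contains a chain from $a$ to $b$ as in Lemma \ref{chain} in which every triple $(\Gamma_i,a_{i-1},a_i)$ is $\rho$-regular.
This property is preserved when $\rho$ decreases.
Put
\[
\rho(a,b):=\tfrac12\sup\{\rho\in(0,1]\mid(a,b)\text{ is $\rho$-linked}\}.
\]
Since the fibers are connected, $\rho(a,b)>0$ by Lemmas \ref{chain} and \ref{regular exists}.

This function is definable.
Indeed, the irreducible curves of degree at most $e$ in $\PP^m$ form a constructible family, parametrized by an open subset of a Chow variety.
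Definition \ref{regular} is a first order condition on the parameter, on $a$, $b$ and $\rho$, and on boundedly many auxiliary variables.
Finally, the inclusion of a curve in a fiber over $Q$ is a definable condition by Set up \ref{setup} (1).

We show by induction on $\dim Z$ that every compact definable set $Z\subseteq R$ is stable.
There is nothing to prove if $Z$ is empty.
Otherwise, take $Z'$ and $q$ as in Lemma \ref{lower bound} for the function $\rho|_Z$.
By induction, $Z'$ is stable with some exponent $\kappa$.
Let $\delta$ be small and $(a,b)\in Z$.
If $\dist((a,b),Z')\le\delta^{2\kappa+1}$, then Lemma \ref{perturb} gives the required inequality with exponent $2\kappa+1$.

If not, then $(a,b)$ is $\delta^A$-linked, where $A:=q(2\kappa+1)$.
Let $a=a_0,\dots,a_n=b$ be the points of a corresponding chain.
Define $m_0:=1$ and $m_i:=\kappa_1(m_{i-1}+A)$.
By Proposition \ref{one curve},
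\[
\|f\|_{B(a_i,\delta^{m_i})}\le\|f\|_{B(a_{i-1},\delta^{m_{i-1}})}\quad(1\le i\le n).
\]
Since $n\le e$, the set $Z$ is stable with exponent $\max\{2\kappa+1,m_e\}$.
\end{proof}

\begin{cor}\label{resolution case}
There is $\kappa_2\ge1$ such that, for small $\delta$, we have
\[
\|f\|_{Q\cap B_X(\pi(a),\delta^{\kappa_2})}\le\|f\circ\pi\|_{B(a,\delta)}
\]
for all $a\in Y_0$ and all $f\in\sO(X)$.
\end{cor}

\begin{proof}
Let $\kappa$ be an exponent for $R$.
By Proposition \ref{subanalytic} (2), we have $\dist((a,b),R)\le C|\pi(a)-\pi(b)|^\gamma$ on $Y_0\times Y_0$.
Choose $\kappa_2\ge1$ with $\gamma\kappa_2>2\kappa+1$.
Given $z\in Q\cap B_X(\pi(a),\delta^{\kappa_2})$, take $b\in\pi^{-1}(z)$ and apply Lemma \ref{perturb} to $(a,b)$.
\end{proof}

\subsection{Nondegenerate maps}

It remains to pass from $\pi$ to an arbitrary nondegenerate map.
For this we need the case of a smooth target.
An estimate of this kind underlies the results of \cite{Pie}, and we include a direct proof.

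\begin{lem}\label{smooth}
Let $\varphi:M\to Y$ be a nondegenerate holomorphic map of complex manifolds and $L\subseteq M$ be a compact set.
There is $\kappa_3\ge1$ such that, for small $\delta$, we have $\|f\|_{B(\varphi(a),\delta^{\kappa_3})}\le\|f\circ\varphi\|_{B(a,\delta)}$ for all $a\in L$ and all $f\in\sO(Y)$.
\end{lem}

\begin{proof}
The assertion is local on $L$, so we work in charts around a point $a_0$ and its image.
Let $\Delta\not\equiv0$ be a maximal minor of the Jacobian matrix of $\varphi$.
By the Weierstrass preparation theorem, there are a unit vector $v$ and $n\ge0$ such that, near $a_0$, the function $\Delta$ is a unit times a monic polynomial of degree $n$ in the direction $v$.
For $a$ near $a_0$ and small $\delta$, choose $r\in(\delta/4,\delta/2)$ such that the circle $\{a+\zeta v\mid|\zeta|=r\}$ is at distance at least $\delta/(8n+8)$ from the $n$ roots on the line $a+\C v$.
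At every point $y$ of this circle, we have $|\Delta(y)|\ge c\delta^n\ge\delta^{n+1}$.

The first and second derivatives of $\varphi$ are bounded, and $d\varphi(y)$ has a right inverse of norm at most $C\delta^{-n-1}$.
By the inverse function theorem, $\varphi(B(y,\delta/2))$ contains $B(\varphi(y),c\delta^{2n+2})$.
Hence, for $|w|<\delta^{2n+3}$, the holomorphic function $\zeta\mapsto f(\varphi(a+\zeta v)+w)$ is bounded by $\|f\circ\varphi\|_{B(a,\delta)}$ on $\{|\zeta|=r\}$.
By the maximum principle, the same bound holds at $\zeta=0$.
\end{proof}

\begin{thm}[Main Theorem]\label{main}
Let $X$ be a locally irreducible analytic set of pure dimension in an open subset of $\C^N$, $\varphi:M\to X$ be a nondegenerate holomorphic map, and $L\subseteq M$ be a compact set.
There is $\kappa\ge1$ such that, for small $\delta$, we have
\[
\|f\|_{B_X(\varphi(a),\delta^\kappa)}\le\|f\circ\varphi\|_{B(a,\delta)}
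\]
for all $a\in L$ and all $f\in\sO(X)$.
\end{thm}

\begin{proof}
By compactness, we may assume that $L$ lies in a small connected neighborhood $U$ of a point $a_0$.
We use Set up \ref{setup} with $x_0=\varphi(a_0)$ and assume that $\varphi(U)$ lies in the interior of $Q$.
Since $\varphi$ is nondegenerate, $\varphi^{-1}(X_\reg)$ is dense in $U$.
Let $M'$ be a resolution of the closure, in $U\times_XY$, of the graph of $\pi^{-1}\circ\varphi$ over this dense set.
We obtain a proper surjective map $\mu:M'\to U$ and a nondegenerate map $\varphi':M'\to Y$ with $\pi\circ\varphi'=\varphi\circ\mu$.

Take $\kappa_3$ as in Lemma \ref{smooth} for $\varphi'$ and the compact set $\mu^{-1}(L)$.
Let $a\in L$ and $a'\in\mu^{-1}(a)$.
For small $\delta$, we have $\mu(B(a',\delta^2))\subseteq B(a,\delta)$ and $B(\varphi(a),\delta)\subseteq Q$.
Corollary \ref{resolution case} and Lemma \ref{smooth} give
\[
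\|f\|_{B_X(\varphi(a),\delta^{2\kappa_2\kappa_3})}
\le\|f\circ\pi\|_{B(\varphi'(a'),\delta^{2\kappa_3})}
\le\|f\circ\varphi\circ\mu\|_{B(a',\delta^2)}.
\]
The last term is at most $\|f\circ\varphi\|_{B(a,\delta)}$.
\end{proof}

\section{Application to Green functions}

In this section, we combine Theorem \ref{main} with estimates on the source of a parametrization to solve Problem \ref{problem}.
We treat holomorphic images first (Theorem \ref{images}) and then subanalytic sets (Theorem \ref{characterization}).
Throughout, $X\subseteq\C^N$ is an algebraic set.

\subsection{Holomorphic images}

\begin{thm}[Theorem \ref{intro B}]\label{images}
Assume that $X$ is irreducible and locally irreducible.
Let $E\subseteq\C^k$ be a non-empty compact set with HCP in $\C^k$, $W$ be an open neighborhood of its polynomial hull, and $\varphi:W\to X$ be a nondegenerate holomorphic map.
Then $K:=\varphi(E)$ has HCP in $X$.
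\end{thm}

\begin{proof}
We begin by recalling the estimate of \cite{BP}.
Since $E$ has HCP, it is not pluripolar and $V_E$ is a continuous plurisubharmonic function (see \cite[Chapter 5]{Kli}).
This function tends to infinity at infinity, and its zero set is the polynomial hull of $E$.
Hence $G:=\{V_E\le\varepsilon\}$ is a compact subset of $W$ for some $\varepsilon>0$.
Outside a nowhere dense analytic set, $\varphi$ is a submersion into $X_\reg$, so $K$ is not pluripolar in $X$.
By Proposition \ref{Sadullaev}, there is a number $A>\sup_{\varphi(G)}V_K$.

Let $p$ be a polynomial with $\deg p\le n$ and $\|p\|_K\le1$, and put $u:=\frac1n\log|p\circ\varphi|$.
We have $\varepsilon u/A<V_E$ on $\partial G$.
Thus the function which equals $\max\{\varepsilon u/A,V_E\}$ on $G$ and $V_E$ elsewhere is plurisubharmonic.
It has logarithmic growth and vanishes on $E$, so it is at most $V_E$.
Therefore $u\le AV_E/\varepsilon$ on $G$.

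For small $\delta$ and all $a\in E$, we get $u\le C\delta^\alpha$ on $B(a,\delta)$.
Theorem \ref{main} gives $\frac1n\log|p|\le C\delta^\alpha$ on $B_X(\varphi(a),\delta^\kappa)$.
The constants do not depend on $p$ or $n$, so $V_K\le C\delta^\alpha$ on the $\delta^\kappa$-neighborhood of $K$ in $X$.
\end{proof}

\subsection{The theorem of Paw{\l}ucki and Ple\'sniak on singular varieties}

\begin{prop}\label{normal}
Assume that $X$ is irreducible and normal.
If a compact subanalytic set $K\subseteq X$ is locally determining in $X$, then it has local HCP in $X$.
\end{prop}

\begin{proof}
We may assume that $d:=\dim X\ge1$.
We apply Proposition \ref{subanalytic} (1), cover the manifold by small coordinate balls, and complexify.
This gives finitely many holomorphic maps $\varphi_i:B(0,5)\to\C^N$, where $B(0,5)\subseteq\C^k$, such that
\[
\varphi_i(B(0,5)\cap\R^k)\subseteq K\quad\text{and}\quad K=\bigcup_i\varphi_i(L),\quad\text{where }L:=\overline B(0,1)\cap\R^k.
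\]
By the identity theorem, every $\varphi_i$ takes values in $X$.

\begin{cl}
$K$ is the union of the sets $\varphi_i(L)$ for which $\varphi_i$ is nondegenerate.
\end{cl}

Suppose that the complement $K_0$ of this union in $K$ is not empty.
It is open in $K$ and is covered by the images of maps of rank less than $d$.
By the rank theorem and induction on the dimension of the source, such an image is a countable union of locally closed complex submanifolds of dimension less than $d$.
Each of these is a countable union of compact sets.
By Baire's theorem, one of the submanifolds contains a neighborhood in $K$ of some point $x\in K_0$.
Its local equations at $x$ vanish on $K$, and they do not all vanish on $X$.
This contradicts the assumption and proves the claim.

Fix a nondegenerate map $\varphi=\varphi_i$.
Let $a\in L$, let $x:=\varphi(a)$, and let $r$ be small.
Take a polynomial $p$ with $\deg p\le n$ and $|p|\le1$ on $K\cap\overline B(x,r)$, and put
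\[
u:=\frac1n\log|p\circ\varphi|\quad\text{and}\quad A:=\max\Big\{0,\sup_{B(0,4)}u\Big\}.
\]
We have $u\le0$ at the real points of the polydisc of radius $cr$ centered at $a$.
By Lemma \ref{two constants},
\begin{equation}\label{linear}
u(w)\le CA|w-a|/r\quad\text{for }|w-a|<cr.
\end{equation}
In particular, $u\le A/2$ on a ball $B(a,c'r)$.
For $|w|\le1$, we have $B(a,c'r)\subseteq B(w,3)\subseteq B(0,4)$, so the submean inequality on $B(w,3)$ gives $u(w)\le A(1-cr^{2k})$.
On the other hand, $\varphi(\overline B(0,1))$ contains a non-empty open subset of $X_\reg$.
By Proposition \ref{Sadullaev},
\[
\sup_{B(0,4)}u\le\sup_{\overline B(0,1)}u+C\le A(1-cr^{2k})+C.
\]
Hence $A\le Cr^{-2k}$.
Substituting this in \eqref{linear}, we get $u\le r$ on $B(a,r^{2k+3})$ for small $r$.
Theorem \ref{main} gives $\frac1n\log|p|\le r$ on $B_X(x,r^{(2k+3)\kappa})$.
The constants do not depend on $a$, $p$ or $n$, so the proposition follows from the claim.
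\end{proof}

\begin{thm}[Theorem \ref{intro A}]\label{characterization}
Let $X\subseteq\C^N$ be an algebraic set and $K\subseteq X$ be a compact subanalytic set.
Consider the following conditions.
\begin{enumerate}
\item $K$ is locally determining in $X$.
\item $K$ has local HCP in $X$.
\item $K$ has HCP in $X$.
\item $K$ has the Markov property in $X$.
\item $V_K|_X$ is continuous at every point of $K$.
\end{enumerate}
Then \textup{(1)} and \textup{(2)} are equivalent and imply the other conditions.
If $K\subseteq\R^N$, then all five conditions are equivalent.
\end{thm}

\begin{proof}
The implications (2) $\Rightarrow$ (3) $\Rightarrow$ (4) and (3) $\Rightarrow$ (5) are immediate from the definitions.

We prove (1) $\Rightarrow$ (2).
Let $\nu:X'\to X$ be the normalization, embedded in an affine space so that $\nu$ is a coordinate projection.
The set $K':=\nu^{-1}(K)$ is compact and subanalytic.
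Suppose that a non-zero germ $g$ on $X'$ at $x'\in K'$ vanishes on $K'$.
Extend $g$ by zero near the other points over $x:=\nu(x')$, and multiply it by a universal denominator at $x$.
The result is a non-zero germ on $X$ which vanishes on $K$, contradicting (1).
Thus $K'$ is locally determining in $X'$.
Since $X'$ is a disjoint union of irreducible normal varieties, Proposition \ref{normal} shows that $K'$ has local HCP in $X'$, with some exponent $\kappa'\ge2$.

By Proposition \ref{subanalytic} (2), we have $\dist(z',K')\le C\dist(\nu(z'),K)^\gamma$ for all $z'\in X'$ with $\dist(\nu(z'),K)\le1$.
Choose $\kappa\ge2$ with $\gamma\kappa>\kappa'$.
Let $r$ be small, $x\in K$, $z\in B_X(x,r^\kappa)$ and $z'\in\nu^{-1}(z)$.
There is $x'\in K'$ with $|z'-x'|<(r/2)^{\kappa'}$.
Then $|\nu(x')-x|\le r/2$, so $\nu$ maps $K'\cap\overline B(x',r/2)$ into $K\cap\overline B(x,r)$.
Since $\nu$ is linear,
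\[
V_{K\cap\overline B(x,r)}(z)\le V_{K'\cap\overline B(x',r/2)}(z')\le r/2.
\]
This proves (2).

For the remaining implications, assume that (1) fails at $x\in K$.
Then there are $\rho>0$ and a holomorphic function $g$ on $B(x,\rho)$, with $|g|\le1$, which vanishes on $K\cap B(x,\rho)$ but not on the germ of $X$ at $x$.
Let $T_n$ be its Taylor polynomial of degree $n$ at $x$.
The homogeneous part of $g$ of degree $j$ is bounded by $(|z-x|/\rho)^j$.
Hence $|g-T_n|\le2^{-n}$ on $\overline B(x,\rho/2)$, and in particular $|T_n|\le2^{-n}$ on $K\cap\overline B(x,\rho/2)$.
Letting $n\to\infty$, we see that $V_{K\cap\overline B(x,r)}(z)\ge\log2$ whenever $r\le\rho/2$, $|z-x|\le\rho/2$ and $g(z)\ne0$.
There are such points $z\in X$ arbitrarily close to $x$, so (2) fails.

Finally, assume in addition that $K\subseteq\R^N$.
Choose $R\ge2\rho$ with $K\subseteq B(x,R)$ and a positive integer $m$ with $(R/\rho)(1-\rho^2/4R^2)^m\le1/2$.
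Put
\[
q(z):=1-R^{-2}\sum_i(z_i-x_i)^2\quad\text{and}\quad p_n:=T_n\,q^{mn}.
\]
On $K$, we have $0\le q\le1$ and $|T_n|\le2(R/\rho)^n$.
On $K\setminus B(x,\rho/2)$, we have $q\le1-\rho^2/4R^2$.
Therefore $\|p_n\|_K\le2^{1-n}$, while $\deg p_n\le(2m+1)n$.
If $|z-x|\le\rho/2$ and $g(z)\ne0$, it follows that
\[
V_K(z)\ge\frac{\log2+m\log|q(z)|}{2m+1}.
\]
Since $q(x)=1$ and $V_K(x)=0$, condition (5) fails.

To see that (4) fails, take a holomorphic germ $\psi:(\C,0)\to(X,x)$ with $g\circ\psi\not\equiv0$.
Given $\beta>0$, put $z_n:=\psi(n^{-\beta-1})$.
For large $n$, we have $|z_n-x|\le((2m+1)n)^{-\beta}$ and $|g(z_n)|\ge n^{-C}$.
Moreover, $q(z_n)^{mn}\to1$.
Thus $|p_n(z_n)|\ge n^{-C}/2$ for large $n$, which is not bounded by a constant multiple of $\|p_n\|_K$.
\end{proof}

\begin{cor}\label{normal case}
Assume that $X$ is locally irreducible of pure dimension $d$.
A compact subanalytic set $K\subseteq X\cap\R^N$ has HCP in $X$ if and only if it has real dimension $d$ at each of its points.
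\end{cor}

\begin{proof}
The real points of a complex analytic set of dimension $j$ form a set of real dimension at most $j$.
In particular, $\dim K\le d$.
Since $X$ is locally irreducible, the zero set of a non-zero germ on $X$ has dimension less than $d$.
Hence $K$ is locally determining if it has dimension $d$ everywhere.
Otherwise, $K$ coincides near some point with a real analytic submanifold of dimension less than $d$.
The equations of its complexification show that $K$ is not locally determining.
We conclude by Theorem \ref{characterization}.
\end{proof}

\begin{eg}\label{examples}\hfill
\begin{enumerate}
\item Let $X=\{x^4+y^4=z^4-z^6\}\subseteq\C^3$.
Its only singular point is the origin, so $X$ is normal.
The real locus is compact and has dimension $2$ at every point, and hence it has HCP in $X$.

On the other hand, no holomorphic germ $(\C^k,0)\to(X,0)$ is open.
Indeed, the exceptional curve of the blow-up of $X$ at $0$ has genus $3$.
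A non-constant germ lifts to this blow-up after finitely many blow-ups of the source along smooth centers.
The fiber over $0$ of the modified source is connected by chains of rational curves, so it is mapped to a single point.
Thus the images of small balls lie in arbitrarily narrow cones around one line.

\item Let $X=\{x^2=y^2z\}$ be the Whitney umbrella and $K$ be the image of $[-1,1]^2$ under $(u,v)\mapsto(uv,u,v^2)$.
At each of its points, $K$ has dimension $2$ in every local branch of $X$, so $K$ has HCP in $X$.
If we add the segment $\{(0,0,z)\mid-1\le z\le0\}$ to $K$, then all the conditions of Theorem \ref{characterization} fail.
\end{enumerate}
\end{eg}

\end{document}
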